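\documentclass[preprint,aps]{revtex4-2}
\usepackage{amsmath}
\newcommand{\ee}{\mathbf{e}}
\begin{document}

\title{Fulleride polymer chains can seal a film but not a grain: a hopping theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The air stability of polymeric KC$_{60}$ and RbC$_{60}$ has been tentatively ascribed to one-dimensional diffusion, and these polymers have been proposed as skins for the superconducting fullerides. Both ideas are tested here by rigorous bounds on a hopping model, in which a polymer bond multiplies the permeability of the adjoining interstitial windows by a factor $\eta\le1$. Fast diffusion is confined to channels along the chains, but this prolongs the life of a single-domain cube less than 3.5 times. A flat cap, with chains of mean length $N$ lying in its plane, cuts the leak to a fraction of order $\eta+N^{-2}$. In contrast, no arrangement of straight chains seals a grain: a core of edge $n$ keeps at least $2n-2$ independent leak paths, and the best possible skin transmits a fraction of order $\eta+n^{-2}$. Both laws are sharp to within a logarithm. No measurements are reported, and $\eta$ is not calculated.
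\end{abstract}
\maketitle

The superconducting alkali fullerides A$_3$C$_{60}$ \cite{hebard} decompose in air. Koller \emph{et al.}\ \cite{koller} discovered that the chain polymers KC$_{60}$ and RbC$_{60}$ \cite{chains} survive exposure, in one case for about a month. They left the reason open, suggested that the chains impose a slow one-dimensional diffusion, and proposed the polymer as a skin for A$_3$C$_{60}$. Later work refined the structures \cite{launois,huq}, produced more robust two-dimensional polymers \cite{twod}, and pointed to the trigonal aperture between voids as the obstacle to ionic motion \cite{aperture}. The closest work on gas transport is the simulation of molecular sieving by covalent C$_{60}$ monolayers \cite{tong}. We know of no quantitative treatment of either proposal of Ref.~\cite{koller}. Here we show, within a hopping model, that diffusion does become one-dimensional, that this alone gives little protection, and that a suitable arrangement of the chains gives a great deal. We also find the limit that no arrangement can pass.

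The AC$_{60}$ polymer is a distorted fcc packing, with one octahedral and two tetrahedral voids per molecule. Neighboring voids share a triangular \emph{window} of three molecules. We call a window \emph{braced} if one of its edges is a polymer bond, and \emph{free} otherwise. With $a$ along the chains, the cell edges $(a,b,c)$ are $(9.091,9.952,14.372)$~\AA\ in KC$_{60}$ and $(9.086,10.125,14.207)$~\AA\ in RbC$_{60}$, whose $0.3^\circ$ monoclinic distortion we neglect \cite{huq}. Each window has sides $d,d,s$, where $4d^2=a^2+b^2+c^2$, and $s=a$ (braced) or $s=b$ (free). The circumradii $d^2/\sqrt{4d^2-s^2}$ are 5.55 and 5.71~\AA\ in KC$_{60}$, and 5.54 and 5.74~\AA\ in RbC$_{60}$. A braced window is thus narrower, and its covalent edge should resist being pushed open. This motivates our model: a dilute species, such as an oxidant, hops between the voids of a fixed fcc framework, with an equilibrium flux $g$ through each free window and $\eta g$ through each braced one, $0\le\eta\le1$. We take $a,b,c$ and $g$ as fixed, and measure protection against the same network with $\eta=1$.

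Three model specimens are considered. Specimen S1 is a single-domain crystal. Specimen S2 is a flat film of A$_3$C$_{60}$, capped by $w$ close-packed polymer layers with randomly broken chains. Specimen S3 is a grain of A$_3$C$_{60}$ in a skin of $w$ layers, whose chains may have any lengths and any mixture of the six $\langle110\rangle$ directions.

The same method \cite{networks} serves for all three. Let $\rho_i$ be the occupancy of void $i$ in equilibrium with air, and $\rho_i\phi_i$ its actual occupancy. Detailed balance gives $\rho_i\dot\phi_i=\sum_j g_{ij}(\phi_j-\phi_i)$, with $g_{ij}=g$ or $\eta g$. We put $\phi=1$ in the air and $\phi=0$ in the reactive A$_3$C$_{60}$. The steady leak $G$ is the conductance of a resistor network:
\begin{equation}
G=\min_\phi\sum_{\rm windows}g_{ij}(\phi_i-\phi_j)^2,\qquad
\frac1G=\min_I\sum_{\rm windows}\frac{I_{ij}^2}{g_{ij}}, \label{var}
\end{equation}
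where $I$ is any conserved unit current between the two boundaries. For the infinite film the sums are disorder averages per surface molecule. If the skin is initially free of oxidant, the maximum principle keeps $\phi$ below its steady value, so the dose delivered in time $t$ is at most $Gt$. As a minimum of increasing linear functions, $G(\eta)$ is increasing and concave. With $G_{\rm ref}=G(1)$,
\begin{equation}
G(\eta)\ge(1-\eta)G(0)+\eta G_{\rm ref}. \label{concave}
\end{equation}

It is convenient to label molecules by integers $x=(x_1,x_2,x_3,x_4)$ of fixed sum $n$. Neighbors differ by $\ee_i-\ee_j$, where the $\ee_i$ are unit vectors. The planes on which some $x_i$ is an integer are the $\{111\}$ planes, and they cut space into the voids. A void is labeled by the integer parts $m_i$ of the coordinates of its interior points. It is octahedral if $\sum m_i=n-2$, and tetrahedral if the sum is $n-1$ or $n-3$. Its corners are the molecules with all $x_i-m_i\in\{0,1\}$. Two voids share a window when their labels differ by $\pm\ee_i$. This ``$i$-window'' has edges along the three directions $\ee_j-\ee_k$ with $j,k\ne i$.

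Let the chains of S1 run along $\ee_1-\ee_2$. Then all 3- and 4-windows are braced, and all 1- and 2-windows are free. Hops through free windows conserve $m_3$ and $m_4$, so \emph{the free windows form disconnected channels parallel to the chains.} We call the voids of a channel with a given $z=m_1-m_2$ a \emph{station}. Stations consist alternately of one octahedron and of two tetrahedra. Successive stations are joined by two windows, so the resistance from one octahedron to the next is $1/g$.

In the orthorhombic axes, a tetrahedral void has free windows toward octahedra at $(\pm a/2,0,c/4)$ and braced ones toward $(0,\pm b/2,-c/4)$, or the inverse. In a uniform gradient $\mathbf q$ the octahedra, which are inversion centers, carry the linear potential. Minimizing over the potentials of the tetrahedra leaves a dissipation $g[a^2q_a^2+\eta b^2q_b^2+\eta c^2q_c^2/(1+\eta)]$ per molecule. Hence
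\begin{equation}
D_a:D_b:D_c=a^2:\eta b^2:\frac{\eta c^2}{1+\eta},
\end{equation}
and $D_a$ is independent of $\eta$. (The cubic case is standard \cite{trinkle}.) A cube cut along these axes equilibrates with the air at a rate proportional to $D_a+D_b+D_c$. Even $\eta=0$ lowers this rate only by the factor $(a^2+b^2+c^2/2)/a^2$, which is below 3.5 for both compounds. One-dimensionality by itself therefore cannot give a compact single domain a much longer life. A needle parallel to the chains would gain more, but the KC$_{60}$ fibers were found to be twinned, with chains off the fiber axis \cite{fibers}.

In the cap S2, the direction of the chains is decisive. A close-packed plane has two windows per molecule, so equal potential drops at the $w$ planes give $G_{\rm ref}\le2g/w$. A current of $1/2$ in these two windows and $1/6$ in the other six gives $G_{\rm ref}\ge3g/(2w)$. If the chains cross the planes, each surface molecule has a through channel, and $G\ge g/w$. Such a cap gains at most a factor of two. Suppose instead that the chains are parallel and lie in the planes, and that each bond is independently missing with probability $\epsilon=1/N\le1/2$. Then, for every $\eta$ and $w\ge2$,
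\begin{equation}
\frac gw\left(\eta+\frac{\epsilon^2}{8}\right)\le G\le
\frac{gw}{(w-1)^2}\left(10\eta+8\epsilon^2\ln\frac e\epsilon\right). \label{film}
\end{equation}
The breaks open a fraction $\epsilon$ of each plane, yet they enter the leak essentially as $\epsilon^2$. The reason is the long detour between breaks in successive planes, an effect known from flake-filled and multilayer barriers \cite{tortuous}.

To prove (\ref{film}), take the planes $x_4=0,\dots,w-1$ and chains along $\ee_1-\ee_2$. The bond from $y+\ee_1$ to $y+\ee_2$ is surrounded by the voids $y$, $y-\ee_3$, $y-\ee_4$ and $y-\ee_3-\ee_4$. They have the same $z$; two lie above the plane of the bond and two below. Thus each station touches one bond of the plane above it and one of the plane below, and has one 4-window on each of these bonds. Different stations of a channel touch different bonds. Per molecule there are two stations and one bond.

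For the upper bound put $\psi=(w-1)\phi=m_4+\theta$ inside the cap, with $\theta$ constant on each station. Pin $\theta$ at 0 if only the lower bond is missing, at 1 if only the upper one is, and at $1/2$ if both are. Interpolate linearly along each channel between pinned stations. A station is pinned with probability $p=2\epsilon-\epsilon^2$. The gaps $\ell$ between pinned stations are geometrically distributed, and
\[
\langle1/\ell\rangle=\frac{p\ln(1/p)}{1-p}\le p\ln(e/p).
\]
The pinned values are independent of each other and of the gaps, with variance at most $1/4$, so $\langle(\Delta\theta)^2\rangle\le1/2$. The dissipation of $\psi$ per molecule has three parts.

(i) There are $2p$ gaps per molecule, each dissipating $2g(\Delta\theta)^2/\ell$. The channel windows contribute at most $2gp^2\ln(e/p)\le8g\epsilon^2\ln[e/(2\epsilon)]$.

(ii) In a void beside a missing bond, $\psi$ equals the height $x_4$ of that bond, except for an offset $\pm1/2$ that has probability at most $\epsilon$. Each of the four windows on the bond has $\langle(\Delta\psi)^2\rangle\le\epsilon$. These windows contribute at most $4g\epsilon^2$.

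(iii) At an intact bond, $|\Delta\psi|\le2$ across two windows and $|\Delta\psi|\le1$ across the other two. They contribute at most $10\eta g$.

Adding the parts, using $4<8\ln2$, and multiplying by $w/(w-1)^2$ gives the upper bound.

For the lower bound set $\eta=0$. Call a tetrahedron upper or lower according to the position of its 4-window. Let each octahedron, at station $z$, send a unit current toward larger $z$ through octahedra and upper tetrahedra, as far as the first station $z'\ge z$ whose upper bond is missing. There the current crosses into the channel above. It returns through octahedra and lower tetrahedra to the octahedron at $z-1$. Every octahedron sends and receives one unit, and routes across different planes share no window. Let $\lambda$ be the distance from a station $\zeta$ back to the last earlier station with a missing upper bond; then $\langle\lambda^2\rangle=(2-\epsilon)/\epsilon^2$. At most $\lambda$ routes have $z\le\zeta\le z'$. Only these can use the outgoing or returning window between $\zeta-1$ and $\zeta$, or the crossing at $\zeta$. That crossing is free with probability $\epsilon$, independently of $\lambda$. The dissipation per molecule is therefore at most $2(2+\epsilon)\langle\lambda^2\rangle/g\le8/(g\epsilon^2)$. Hence $G(0)\ge g\epsilon^2/(8w)$, and (\ref{concave}) completes the proof.

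For $\eta=0$ a single unbroken plane of chains is a perfect seal. Specimen S3 shows that such a seal cannot be closed around a grain. Its core is the tetrahedron $x_i\ge0$, with an edge of $n\ge2$ molecular spacings. Shell $k$ is the surface of the tetrahedron $x_i\ge-k$. The air lies outside shell $w$, whose edge is $L=n+4w$. We assume only that the chains are \emph{straight}: a molecule has at most two bonds, and two bonds on the same molecule are collinear. \emph{For every such pattern at least $2n-2$ paths of free windows, no two sharing a window, lead from the core to the air.} The same then holds for a grain of any shape that contains this tetrahedron.

By Menger's theorem, the largest number of edge-disjoint paths between two sets in a graph equals the smallest number of edges separating them \cite{networks}. Consider, then, any set of free windows whose closure blocks all free paths. Let $\Omega$ consist of the core, the voids still reachable from it through free windows, and any cavities that these enclose. Both $\Omega$ and its complement are connected when all windows are allowed. Every free window of the boundary $K$ of $\Omega$ is among those that were closed, so it suffices to count these.

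Let $K$ have $F$ windows, $E$ edges and $V$ molecules. A lattice edge lies on four windows, so an edge of $K$ lies on two or four windows of $K$. If $E_4$ edges are of the second kind, then $3F=2E+2E_4$. Any subset of $K$ that covers each edge an even number of times bounds a finite set of voids. Membership in that set is constant on $\Omega$ and on its complement, so the subset is empty or all of $K$. It follows that $K$ is connected, and that the perimeters of its windows span, modulo 2, a space of dimension $F-1$. This lies in the cycle space of the graph of $K$, which has dimension $E-V+1$. Thus $F-1\le E-V+1$, or $F\ge2V+2E_4-4$. If $B$ edges of $K$ are bonds, they brace at most $2B+2E_4$ windows of $K$. Consequently
\begin{equation}
F_{\rm free}\ge2(V-B)-4. \label{euler}
\end{equation}
This use of the Euler characteristic is akin to the one that forces defects into orientational order on a closed surface \cite{defects}.

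For straight chains, $V-B$ is the number of chain segments on $K$, counting isolated molecules as segments. A lattice row along $\ee_1-\ee_2$ through a core molecule must leave $\Omega$, so it contains a molecule of $K$. Projected onto $(x_3,x_4)$, the segments therefore cover the triangular array $x_3,x_4\ge0$, $x_3+x_4\le n$. By a familiar induction this takes at least $n+1$ lines. Indeed, if the line $x_3=0$ is not used, its $n+1$ points need one line each; if it is used, removing it leaves the array for $n-1$. Hence $V-B\ge n+1$, and (\ref{euler}) gives $F_{\rm free}\ge2n-2$, as claimed.

These paths limit the performance of any skin. Let $G_{\rm best}$ be the least leak over all patterns of straight chains. For $3\le w\le n$,
\begin{equation}
C_1\,\frac gw\,(1+\eta n^2)\le G_{\rm best}\le C_2\,\frac gw\,(\ln n+\eta n^2), \label{grain}
\end{equation}
where $C_1$ and $C_2$ are positive numerical constants. For comparison, a single-domain skin has $n(n-1)/2$ channels through the octahedra of the core. Each reaches the air at both ends, with resistance at most $(w+1)/g$ per end. Equal drops across the shells, which have at most $4L^2$ windows each, give an upper bound, so
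\begin{equation}
\frac{gn(n-1)}{w+1}\le G_{\rm single}\le G_{\rm ref}\le\frac{4gL^2}{w}. \label{single}
\end{equation}
A single-domain skin thus gains only a bounded factor. For $\eta\le n^{-2}$ the best skin gains a factor $n^2$, to within a constant and a logarithm.

For the lower bound in (\ref{grain}), note that the skin, with its two surfaces, contains $W=4\sum_{j=n}^Lj^2\le20wL^2$ windows. The lengths $\ell_i$ of the $2n-2$ paths sum to at most $W$. By the Cauchy--Schwarz inequality,
\[
G(0)\ge g\sum_i\frac1{\ell_i}\ge\frac{g(2n-2)^2}{W}\ge\frac{g(n-1)^2}{5wL^2}.
\]
Since $L\le5n$, Eqs.~(\ref{concave}) and (\ref{single}) give the result.

The upper bound requires a construction. Let $P$ be one of the three pairings of the four indices, say $12|34$. On the faces $x_1=-k$ and $x_2=-k$ of shell $k$, bond every edge parallel to $\ee_3-\ee_4$. On the other two faces bond every edge parallel to $\ee_1-\ee_2$. All windows of the shell are now braced, but the chains turn through right angles along the four \emph{seams} where a face of one pair meets a face of the other. Delete every bond that touches a seam. The chains are then straight, and the only free windows of the shell are among the fewer than $16L$ that touch a seam. Different shells share no molecule, so all of them can be treated in this way. Equal drops already give
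\begin{equation}
G\le(16L+4\eta L^2)\,g/w.
\end{equation}

To do better, let the pairing $P_k$ of shell $k$ cycle through its three values. We may take $w$ divisible by three, ignoring up to two shells. Define $h_{12|34}(m)=|\min(m_1,m_2)-\min(m_3,m_4)|$, and likewise for the other pairings. Put $Z=\sum_P(h_P+1)$ and $\chi_P=(h_P+1)/Z$. The level of a void is $k(m)=-\min_i m_i$, so that shell $k$ separates levels $k$ and $k+1$. For $1\le k(m)\le w+1$ take
\[
\phi(m)=\frac3w\sum_{j=1}^{k(m)-1}\chi_{P_j}(m).
\]
Because $\sum_P\chi_P=1$, this is 0 at level 1 and 1 at level $w+1$.

Across a window, $u=h_P+1$ changes by at most 1, and $v=Z-u$ by at most 2. Hence $|\Delta\chi_P|=|v\Delta u-u\Delta v|/(ZZ')\le2/Z'$, where the prime marks the second void. By symmetry the same bound holds with $Z$. A sum with a fixed upper limit equals an integer plus 0, $\chi_P$ or $1-\chi_P$, so it too changes by at most $2/Z$. Crossing shell $k$ adds the term $\chi_{P_k}$, which may be evaluated on either side. If this window is free, it has a corner on a seam, where $h_{P_k}=0$. Both voids then have $h_{P_k}\le1$ and $\chi_{P_k}\le2/Z$. Therefore $|\Delta\phi|\le12/(wZ)$ on all windows other than the braced windows of the shells, with $Z$ taken in the adjoining octahedron. On the braced shell windows, $Z\ge3$ gives $|\Delta\phi|\le5/w$.

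Let $r\le L$ be the difference between the third smallest and the smallest $m_i$. One of the $h_P$ equals $r$, so $Z\ge r+3$. At a given level and $r$ there are at most $24(r+1)$ octahedra, since the ordering of the $m_i$ and the second smallest value fix the label. Each has eight windows. Equation (\ref{var}) yields
\[
G\le8g(w+1)\sum_{r=0}^{L}\frac{24(r+1)\cdot144}{w^2(r+3)^2}+\frac{100\,\eta gL^2}{w}.
\]
The first term is at most a constant times $(g/w)\ln L$, which proves (\ref{grain}).

The remaining leaks can be closed only by bending or cross-linking the chains. Inequality (\ref{euler}) holds for any pattern of bonds. If removing $X$ bonds makes the pattern straight, then $V-B\ge n+1-X$, and at least $2(n-1-X)$ leak paths remain. A complete seal therefore needs $X\ge n-1$. Conversely, shell 1 with its right-angle turns left in place has no free window, and it becomes straight when one bond is removed at each of its $4(n+3)$ turns. A number of bends or cross-links proportional to the \emph{edge} of the grain is thus necessary and sufficient.

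These results are theorems about the model, and they do not extend the exposure times measured in Ref.~\cite{koller}. Neither $g$ nor $\eta$ has been calculated, so no absolute lifetime follows, and the stability of the bare polymer may owe much to a small $g$. Cracks, dislocations, grain boundaries and the rim of the film are omitted. Reaction products might plug the channels, as point defects do in LiFePO$_4$ \cite{malik}; our lower bounds refer to an unplugged skin. The cap S2 need not be coherent with its substrate. The skins constructed for S3, however, would be strained by the contraction along the chains, and we do not know how to grow them. The restriction to two rates is less serious. By (\ref{var}), all upper bounds on $G$ remain valid if $g$ and $\eta g$ are the largest fluxes in the two classes of windows, and all lower bounds if they are the smallest.

The analysis makes the proposed protective skin a definite design: an oriented close-packed cap, with long chains in its plane. As an illustration only, an extra barrier of 0.3~eV corresponds to $\eta\approx10^{-5}$ at room temperature. With $N=1000$ and $w=100$ (about 80~nm), Eq.~(\ref{film}) gives $G_{\rm ref}/G>9000$. The dose that an unbraced cap passes in an hour of steady leakage would then take more than a year. Since doped crystals ordinarily contain several orientational variants \cite{launois}, the essential step is to suppress the three chain directions that cross the plane. Comparing the decay of the Meissner signal under caps with in-plane and with inclined chains would test the model and bound $\eta$. For powders, a complete seal calls for a cross-linked skin; the rhombohedral polymers \cite{twod}, in which every window is braced, are natural candidates.

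\end{document}
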